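\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\homega{{\hat{\omega}}}
\def\hf{{\hat{f}}}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal Cantor systems in tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homeomorphism of an infinite compact metric space is conjugate to the
restriction of a tent map to the $\omega$-limit set of its turning point if and
only if it is a minimal homeomorphism of the Cantor set with zero entropy. The
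infinite minimal systems which occur as natural extensions of such restrictions
are exactly the asymptotically $h$-expansive Cantor systems with entropy
$h<\log 2$. In both cases each system is realized for a set of slopes which is
dense in $(\max\{\sqrt2,e^h\},2)$. In contrast, a longbranched unimodal map is
never injective on an infinite critical $\omega$-limit set. This answers a
question of Alvin and \v{C}in\v{c}.
\end{abstract}

\maketitle

\section{Introduction}

The $\omega$-limit set $\omega(c)$ of the turning point of a unimodal map~$f$
plays a part in both dynamics and topology. Cantor attractors are sets of this
form~\cite{BKS}, and the inverse limit of $f|_{\omega(c)}$ is the set of
folding points, at which the inverse limit of a tent map fails to be locally
the product of a zero-dimensional set and an arc~\cite{raines}. Much work has
gone into finding out which dynamical systems arise as
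$f|_{\omega(c)}$~\cite{BKS,B2,GM,CR1,CR2}, with particular interest in the
invertible ones. Infinitely renormalizable maps give adding machines.
Bruin~\cite{B1} showed that the restriction can also be a homeomorphism for a
tent map, despite the expansion, and Block, Keesling and
Misiurewicz~\cite{BKM} proved that every adding machine occurs for a dense set
of slopes in $[\sqrt2,2]$. Wider classes of systems have been realized up to
coarser equivalences: Cortez and Rivera-Letelier obtain every metrizable
Choquet simplex as the set of invariant measures~\cite{CR1}, and every
uniquely ergodic minimal Cantor system, up to orbit equivalence, as the natural
extension~\cite{CR2}. In the other direction, Alvin and
\v{C}in\v{c}~\cite[\S8]{AC} ask whether $f|_{\omega(c)}$ can be a minimal
homeomorphism, or an adding machine, when $c$ is recurrent and $f$ is
\emph{longbranched}, that is, has bounded kneading map.

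Here we solve the realization problem for homeomorphisms up to topological
conjugacy, and answer this question in the negative. Unimodal maps are assumed
throughout to have no homtervals (Convention~\ref{unimodal}), and $h(S)$ denotes
topological entropy. Asymptotic $h$-expansiveness, which holds for all
subshifts and for all systems of zero entropy, is recalled in
Definition~\ref{tail}.

\begin{theorem}\label{main}
Let $S$ be a homeomorphism of an infinite compact metric space~$X$.
\begin{enumerate}[(a)]
\item $S$ is conjugate to $f|_{\omega(c)}$ for some unimodal map~$f$ if and
only if $X$ is a Cantor set, $S$ is minimal, and $h(S)=0$.

\item If $S$ is minimal, then it is conjugate to the natural extension of
$f|_{\omega(c)}$ for some unimodal map~$f$ if and only if $X$ is a Cantor set,
$S$ is asymptotically $h$-expansive, and $h(S)<\log2$.

\item $S$ is not conjugate to $f|_{\omega(c)}$ for any longbranched unimodal
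map~$f$.
\end{enumerate}
When the conditions of (a) or~(b) hold, $f$ can be taken to be a tent map whose
slope lies in any prescribed open subinterval of $(\max\{\sqrt2,e^{h(S)}\},2)$.
\end{theorem}

The necessity of the conditions in (a) and~(b) is elementary, and is included
for completeness. Part~(c) rests on an observation about the directions in which
long branches point. The main work is to prove sufficiency. We color the points
of~$X$ with two symbols, continuously except at a single point~$z$ which will
become the turning point. The colors of points close to~$z$ are not constrained
by kneading theory, and we use them to record finer and finer information
about the orbit. When the entropy is zero there is enough room to record the
past in the future, and this is what makes the tent map injective
on~$\omega(c)$. One point in each block of the record is set aside as a test,
which makes the blocks recognizable and at the same time guarantees that the
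coloring is admissible (Lemma~\ref{markers}).

Part~(a) contains the theorem of~\cite{BKM}, and applies equally to systems
which are far from equicontinuous, such as the two-sided Thue--Morse and Chacon
subshifts. Every minimal Cantor system is strongly orbit equivalent to one of
zero entropy~\cite{BH}, and every ergodic automorphism of a non-atomic Lebesgue
space has a minimal uniquely ergodic Cantor model~\cite{jewett,Kr72}. We
therefore have the following consequence.

\begin{corollary}
Every minimal Cantor system is strongly orbit equivalent to a homeomorphism of
the form $f|_{\omega(c)}$, with $f$ a tent map. Every ergodic zero entropy
automorphism of a non-atomic Lebesgue space is isomorphic to a uniquely ergodic
homeomorphism of this form. In each case the slopes which can be used are dense
in $(\sqrt2,2)$.
\end{corollary}

The construction uses the marker method of Krieger~\cite{Kr82}, whose embedding
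theorem is close to part~(b) in the case of subshifts. The idea of recording a
sequence of partitions in successively sparser sets of positions comes from the
theory of symbolic extensions~\cite{BFF,dow}. Note that the maps
in~\cite{CR1,CR2} have kneading maps which tend to infinity. Ours are not
claimed to have this property, or to be persistently recurrent, and we do not
determine which systems occur under such additional hypotheses.

\section{Basic kneading theory and notation}

\begin{convention}\label{unimodal}
A \emph{unimodal map} is a continuous self-map $f$ of a compact interval~$I$,
with an interior point~$c$ such that $f$ is strictly increasing on
$I_0=\{x\le c\}$ and strictly decreasing on $I_1=\{x\ge c\}$. We always assume
that $f$ has no \emph{homtervals}: there is no non-trivial interval on which
every iterate of~$f$ is monotone.
\end{convention}

We write $c_n=f^n(c)$ and $\omega=\omega(c)$, so that $f(\omega)=\omega$. The
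\emph{natural extension} of $f|_\omega$ is the shift~$\hf$ on the space
$\homega$ of full orbits $(x_n)_{n\in\Z}$ in~$\omega$.

\begin{definition}[Codes and the unimodal order]
A sequence $a=a_1a_2\dots$ of $0$s and $1$s is a \emph{code} of $x\in I$ if
$f^{n-1}(x)\in I_{a_n}$ for all $n\ge1$. If $c$ is not periodic then $c_1$ has a
unique code, the \emph{kneading sequence} of~$f$.

A finite word is \emph{odd} if it contains an odd number of~$1$s. For distinct
sequences, or distinct words of the same length, we write $a<b$ if
$b_1\dots b_n$ is odd, where $n$ is the first index with $a_n\ne b_n$. The shift
on sequences is denoted~$\sigma$.
\end{definition}

Since there are no homtervals, a sequence is a code of at most one point. The
set of codes is closed, and a point depends continuously on its code. If $x<y$
have codes $a$ and~$b$, then $a<b$.

The \emph{tent map} of slope $s\in(\sqrt2,2]$ is the map $T_s(x)=1-s|x|$ on
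$[-1,1]$. It has turning point $c=0$, core $[1-s,1]$, and a fixed point
$p=1/(1+s)$. When $c$ is not periodic, we denote the kneading sequence by
$\kappa(s)$. The next result is classical~\cite{DGP,CE,MT}.

\begin{theorem}\label{kneading}\
\begin{enumerate}[(a)]
\item The function $s\mapsto\kappa(s)$ is strictly increasing on its domain.
\item Let $\kappa$ be a sequence beginning with $10$, such that
$\sigma^n\kappa<\kappa$ for all $n\ge1$. Suppose that $\kappa$ is not of the form
$We_1We_2We_3\dots$, with $W$ a non-empty word and $e_i\in\{0,1\}$. Then
$\kappa=\kappa(s)$ for some $s\in(\sqrt2,2]$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{tent}
Let $s\in(\sqrt2,2)$ be transcendental.
\begin{enumerate}[(a)]
\item The orbit of $c$ under $T_s$ is infinite, and $\kappa(s)$ begins with
$101^{2j}0$ for some $j\ge0$.
\item The iterated preimages of~$p$ are dense in the core, and there is $b>0$
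such that the core contains at least $bs^n$ points of $T_s^{-n}(p)$ for
every~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$ the point $c_n$ is the value at~$s$ of an integer polynomial of
degree $n-1$, so these points are distinct. We have $c_2<0<c_1$, and
$c_3=1+s-s^2<p$ because $s^2>2$. Since $c_{i+1}-p=-s(c_i-p)$ whenever $c_i>0$,
there is a least $i\ge3$ with $c_i<0$, and it is odd. This proves~(a).

Every non-trivial subinterval of the core has an iterate which covers the core,
giving the first statement of~(b). For the second we use the invariant
density~$\varphi$ of the restriction to the core, in the form given
in~\cite[\S6.2]{typical}. It is bounded, and at each point~$x$ off the orbit
of~$c$ it is positive and satisfies
$\varphi(x)=s^{-n}\sum_{T_s^n(y)=x}\varphi(y)$. By~(a) this applies to $x=p$,
and we can take $b=\varphi(p)/\sup\varphi$.
\end{proof}

We will also need the following theorem. A short proof is given in~\cite{CK}.

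\begin{theorem}[Schwartzman]\label{schwartzman}
Let $g$ be a homeomorphism of a compact metric space~$(Y,d)$. If there is
$\eta>0$ such that $d(g^n(x),g^n(y))<\eta$ for all $n\ge0$ implies $x=y$, then
$Y$ is finite.
\end{theorem}

\section{Restrictions on the dynamics}

\subsection{Conditional entropy}

\begin{definition}[Asymptotic $h$-expansiveness~\cite{mis}]\label{tail}
Let $S$ be a homeomorphism of a Cantor set, and let $\cP$ and~$\cQ$ be clopen
partitions. Write $\cP^n=\bigvee_{i=0}^{n-1}S^{-i}\cP$. The element of~$\cP^n$
containing~$x$ is the \emph{$\cP$-name} of the orbit segment
$x,\dots,S^{n-1}x$. Let $\#(\cQ^n\mid\cP^n)$ be the greatest number of elements
of~$\cQ^n$ which meet a single element of~$\cP^n$, and set
\[
 h(S\mid\cP)=\sup_{\cQ}\ \lim_{n\to\infty}\frac1n\log\#(\cQ^n\mid\cP^n).
\]
The map $S$ is \emph{asymptotically $h$-expansive} if $\inf_\cP h(S\mid\cP)=0$.
\end{definition}

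Refining $\cP$ does not increase $h(S\mid\cP)$, and for the trivial partition
this quantity is equal to~$h(S)$.

\subsection{Proof of necessity in Theorem~\ref{main}~(a) and~(b)}

For~(a), suppose that $\omega$ is infinite and that $f|_\omega$ is a
homeomorphism. Let $Y\subseteq\omega$ be a minimal set, and assume for a
contradiction that $c\notin Y$. Two points of~$Y$ whose forward orbits stay
closer together than $d(c,Y)$ have the same code. By Theorem~\ref{schwartzman},
$Y$ is therefore a periodic orbit, of period $q$ say.

Let $F=f^{2q}$ and $y\in Y$. The $\omega$-limit sets under~$F$ of
$c_0,\dots,c_{2q-1}$ have union~$\omega$, and $f$ maps each onto the next
cyclically. Hence they are all infinite, and one of them, say the limit set~$Z$
of~$c_i$, contains~$y$. The map~$F$ is increasing near~$y$, and moves nearby
points strictly away from~$y$, since otherwise there would be a homterval. As
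$F|_Z$ is a homeomorphism, it follows that for every small enough open
interval~$V$ about~$y$,
\[
 x\in Z \ \text{ and }\ F(x)\in\overline V \quad\Longrightarrow\quad x\in V.
\]
Take such a $V$ with $Z\not\subseteq\overline V$. The $F$-orbit of~$c_i$
enters~$V$ from outside infinitely often, and a limit of the points immediately
preceding these entries violates the implication. This is the required
contradiction.

Thus $c\in Y$, so that $\omega=Y$ is minimal. A non-trivial interval in~$\omega$
would be a homterval, so $\omega$ is a Cantor set. The forward iterates of the
partition $\{\omega\cap I_0,\omega\setminus I_0\}$ separate points, so it is a
one-sided generator for every invariant measure. An invertible system with a
finite one-sided generator has zero entropy~\cite[\S4.6]{walters}, and the
variational principle gives $h(f|_\omega)=0$.

\medskip

For~(b), suppose that $\homega$ is infinite and minimal. Then $\omega$ is an
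infinite minimal set of an interval map, and hence a Cantor set. It follows that
$\homega$ is also a Cantor set. Let $\Sigma\subseteq\{0,1\}^\Z$ be the subshift
of sequences~$e$ for which some $(x_n)\in\homega$ has $x_n\in I_{e_n}$ for
all~$n$. Then $e\mapsto(x_n)$ is a factor map $\Sigma\to\homega$. Since
$\omega$ contains no fixed point, $\Sigma$ contains no constant sequence, and so
$h(\hf)\le h(\Sigma)<\log2$.

Fix $r\ge1$. As $c$ is not periodic, there is a clopen subset~$V$ of~$\omega$,
containing~$c$ if $c\in\omega$, with $f^i(V)\cap V=\emptyset$ for $0<i<r$. Let
$\cP$ be the clopen partition of~$\homega$ according as $x_0$ lies in $V$,
$I_0\setminus V$ or $I_1\setminus V$. A $\cP$-name of length~$n$ determines all
but at most $n/r+1$ of the symbols $e_0,\dots,e_{n-1}$. For any clopen
partition~$\cQ$ there is some~$j$ such that $e_{-j}\dots e_j$ determines the
element of~$\cQ$ containing $(x_n)$, and so
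$\#(\cQ^n\mid\cP^n)\le2^{n/r+1+2j}$. Therefore $h(\hf\mid\cP)\le(\log2)/r$,
and $\hf$ is asymptotically $h$-expansive.
\qed

\subsection{Long branches}

Suppose that the orbit of $c$ is infinite. For $n\ge1$ let $D_n$ be the image
under~$f^n$ of the maximal interval with right endpoint~$c$ on which $f^n$ is
monotone. It has $c_n$ as an endpoint, and if $c$ lies in the interior of~$D_n$
then $D_{n+1}=[c_{n+1},c_1]$. These are the levels of the Hofbauer tower
(see~\cite{BB}).

\begin{definition}[Longbranched]
The map $f$ is \emph{longbranched} if $\inf_n|D_n|>0$. This is the geometric
form of the condition that the kneading map is bounded.
\end{definition}

We say that two points \emph{straddle}~$c$ if $c$ lies strictly between them.

\begin{lemma}\label{straddle}
If $f$ is longbranched, then there is $\eta>0$ with the following property. If
$x,y\in\omega$ satisfy $|f^j(x)-f^j(y)|<\eta$ for all $j\ge0$, then $f^j(x)$
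and $f^j(y)$ straddle~$c$ for at most one $j\ge0$.
\end{lemma}

\begin{proof}
Let $\delta=\inf|D_n|$, and choose $\eta\in(0,\delta)$ such that $|x-c|<\eta$
implies $|f(x)-c_1|<\delta$. Set $\epsilon_n=1$ if $D_n$ lies to the left
of~$c_n$, and $\epsilon_n=-1$ otherwise. Then $\epsilon_{n+1}=\epsilon_n$ if
$c_n<c$, and $\epsilon_{n+1}=-\epsilon_n$ if $c_n>c$.

If $|c_n-c|<\eta$, then $D_n$ extends from~$c_n$ away from~$c$. Otherwise it
would contain~$c$ in its interior, and $D_{n+1}=[c_{n+1},c_1]$ would have length
less than~$\delta$. Hence if $c_n$ and~$c_m$ straddle~$c$ and $|c_n-c_m|<\eta$,
we have
\[
 \epsilon_n\epsilon_m=-1\qquad\text{and}\qquad\epsilon_{n+1}\epsilon_{m+1}=1.
\]
On the other hand, if $c_n$ and $c_m$ do not straddle~$c$ then
$\epsilon_{n+1}\epsilon_{m+1}=\epsilon_n\epsilon_m$. It follows that $c_{n+j}$
and~$c_{m+j}$ straddle~$c$ at most once during any interval of times~$j$
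throughout which $|c_{n+j}-c_{m+j}|<\eta$.

If the orbits of $x$ and~$y$ straddled~$c$ twice, then choosing $c_n$ and~$c_m$
close enough to $x$ and~$y$ would contradict this.
\end{proof}

\subsection{Proof of Theorem~\ref{main}~(c)}

Suppose that $f$ is longbranched, that $\omega$ is infinite, and that
$f|_\omega$ is a homeomorphism. Let $\eta$ be given by Lemma~\ref{straddle}, and
let $x,y\in\omega$ satisfy $|f^j(x)-f^j(y)|<\eta$ for all $j\ge0$. From some
time~$j$ onwards the two orbits never straddle~$c$, so every iterate of~$f$ is
monotone on the interval between $f^j(x)$ and~$f^j(y)$. This interval must be
trivial, and injectivity gives $x=y$. By Theorem~\ref{schwartzman}, $\omega$ is
finite, a contradiction.
\qed

\section{Frames}

For the rest of the paper, $S$ is a minimal, asymptotically $h$-expansive
homeomorphism of a Cantor set~$X$ with entropy $h<\log2$. We fix a point
$z\in X$ and an open interval $J\subseteq(\max\{\sqrt2,e^h\},2)$, and choose
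transcendental numbers $t_0<t_1<t_2$ in~$J$. In this section we construct the
words which will form the first layer of the coloring.

\subsection{A maximal word}

\begin{lemma}\label{nu}
There is a sequence~$\nu$, beginning with $101^{2j}0$ for some $j\ge0$ and
ending with~$1^\infty$, such that $\kappa(t_0)<\nu<\kappa(t_2)$ and
$\sigma^i\nu<\nu$ for all $i\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tent}~(b), there is a point~$y_0$ as close as we like to $c_1=1$
whose $T_{t_1}$-orbit lands on~$p$. This orbit is finite, and so avoids~$c$. Let
$y$ be its greatest point and $\nu$ the code of~$y$. Then $y\neq p$, and all
forward images of~$y$ are less than~$y$, so that $\sigma^i\nu<\nu$ for $i\ge1$.
Since $y_0\le y\le1$, we can arrange for $\nu$ to agree with $\kappa(t_1)$ for
as long as we like. The remaining statements follow from
Theorem~\ref{kneading}~(a) and Lemma~\ref{tent}~(a).
\end{proof}

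\begin{notation}[$L$, $P$, $C$, $A$, $m_1$]
The sequence $\nu$ has only finitely many distinct shifts. Choose $L\ge2j+4$ so
large that $\nu=P1^\infty$ for a word~$P$ of length~$L$, and that each of the
inequalities of Lemma~\ref{nu} is decided by the first $L$ symbols. Let $C$ be
whichever of $P1^L$ and $P1^{L+1}$ is odd, and set
\[
 A=C0C1,\qquad m_1=|A|+1.
\]
\end{notation}

\begin{lemma}\label{fillers}
There are an integer~$n$ and a set~$\cW$ of words of length~$n$, with
$\#\cW>e^{h(n+L)}$, such that for each $w\in\cW$ every subword of length~$L$ of
$1^\infty w1^\infty$ is less than~$P$.
\end{lemma}

\begin{proof}
Each point of $T_{t_0}^{-n}(p)$ in the core has a code $w1^\infty$ with $|w|=n$,
and different points give different words. Let $\cW$ be the set of these words.
Since $t_0>e^h$, Lemma~\ref{tent}~(b) gives the bound on $\#\cW$ for large~$n$.
The map $T_{t_0}$ sends $[0,1]$ onto the core, so $1^iw1^\infty$ is also a code
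for each $i\ge0$. Every subword of length~$L$ is therefore a prefix of a code
for~$T_{t_0}$. Such a code is at most $\kappa(t_0)$, whose prefix of length~$L$
is less than~$P$.
\end{proof}

\subsection{Concatenations of frames}

\begin{definition}[Frame]
A \emph{frame} is a word of the form
\[
 e\;A\;e'\;C\,1\;\;w_11^L\;w_21^L\cdots w_r1^L\;\;1^u,
\]
where $e,e'\in\{0,1\}$, each $w_i\in\cW$, and $2m_1\le u<2m_1+n+L$. We number
its positions from~$0$, so that $e'$ is in position~$m_1$.
\end{definition}

There are frames of every sufficiently large length~$H$. This length determines
$r$ and~$u$, and $H-r(n+L)$ is bounded. By Lemma~\ref{fillers} we can therefore
fix $\gamma_0>h$ and $N_*>m_1$ such that, for every $H\ge N_*$, there are at
least $e^{\gamma_0H}$ ways to choose the words~$w_i$ in a frame of length~$H$.

\begin{lemma}\label{frames}
In a bi-infinite concatenation of frames, the $m_1-1$ symbols following a given
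position form the word~$A$ if this position is the first in a frame, and form a
word less than~$A$ otherwise.
\end{lemma}

\begin{proof}
Each frame contains three displayed copies of~$C$, and so three displayed copies
of~$P$. Call each of these copies of~$P$, together with the symbol preceding it,
a block, and call each~$w_i$ a block also. Consecutive blocks are separated by
at least $L$ symbols~$1$. A subword~$v$ of length~$L$ therefore meets at most
one block, and so is a subword of $1^\infty w1^\infty$ with $w\in\cW$, or of
$1^\infty e\nu$ with $e\in\{0,1\}$.

In the first case $v<P$ by Lemma~\ref{fillers}. In the second case, if $v$
starts after the first symbol of~$\nu$ then $v<P$ by the choice of~$L$. If $v$
starts before the first symbol of~$\nu$, then it begins with $0$, $11$ or
$1010$. Since $P$ begins with $100$ or $1011$, we again have $v<P$.

It remains to consider subwords starting at a displayed copy of~$P$. The first
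copy in a frame begins the word~$A$. The second and third begin the word~$C1$,
which is less than the prefix $C0$ of~$A$ because $C$ is odd.
\end{proof}

\section{The coloring}

\subsection{Windows}

\begin{definition}[Window, height]
Let $U\subseteq X$ be clopen and non-empty. If $x\in U$ has first return
time~$H$ to~$U$, then the orbit segment $x,Sx,\dots,S^{H-1}x$ is a
\emph{$U$-window} of \emph{height}~$H$.
\end{definition}

By minimality every full orbit is partitioned into $U$-windows. If
$U'\subseteq U$ then each $U'$-window is a union of $U$-windows. The following
is a version of Krieger's marker lemma~\cite{Kr82}.

\begin{lemma}\label{krieger}
Let $V$ be a clopen neighborhood of~$z$. For every sufficiently large~$N$ there
is a clopen set~$U$, with $z\in U\subseteq V$, all of whose windows have heights
in $[N,3N]$.
\end{lemma}

\begin{proof}
Take $N$ so large that every orbit segment of $N$ points meets~$V$. Since $S$
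has no periodic points, $V$ can be partitioned into clopen sets
$V_1,\dots,V_l$, with $z\in V_1$, such that $S^iV_j\cap V_j=\emptyset$ for
$0<i<N$. Set $E_1=V_1$,
\[
 E_{j+1}=E_j\cup\Bigl(V_{j+1}\setminus\bigcup_{|i|<N}S^iE_j\Bigr),
\]
and $U=E_l$. Then all return times to~$U$ are at least~$N$, and
$V\subseteq\bigcup_{|i|<N}S^iU$. A $U$-window of height~$H$ therefore avoids~$V$
at all times in $[N,H-N]$, so that $H\le3N$.
\end{proof}

We will choose clopen neighborhoods $X=U_0\supseteq U_1\supseteq
U_2\supseteq\cdots$ of~$z$, and integers $m_k<N_k$ for $k\ge1$, with the
following properties.
\begin{enumerate}[(U1)]
\item Every $U_k$-window has height in $[N_k,3N_k]$, and $N_1\ge N_*$.
\item For $k\ge2$, the set $U_k$ has diameter less than $2^{-k}$, all of its
points have first return time~$m_k$ to~$U_{k-1}$, and $N_k\ge12N_{k-1}$.
\end{enumerate}
In particular $m_1<m_2<\cdots$, and $\bigcap U_k=\{z\}$.

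\begin{definition}[Test points and fillings]
Let $k\ge0$. The \emph{test point} of the $U_{k+1}$-window starting at~$x$ is
$S^{m_{k+1}}x$. It lies in $U_k\setminus U_{k+1}$. A \emph{filling} of the
window assigns a symbol to each of its other points in $U_k\setminus U_{k+1}$.

If $k\ge1$ the assignment is arbitrary, and the \emph{default} filling uses only
the symbol~$1$. If $k=0$ the assignment is required to spell a frame, with the
symbols $e$ and~$e'$ left blank, and the default filling is the one in which
every~$w_i$ is equal to a word of~$\cW$ fixed once and for all.
\end{definition}

For $k\ge1$ set $\gamma_k=(\log2)/(6N_k)$. A $U_{k+1}$-window of height~$H$
visits~$U_k$ at least $H/(3N_k)$ times, and $H/(3N_k)-2\ge H/(6N_k)$ by (U1)
and~(U2). Together with the choice of~$\gamma_0$, this shows that for every
$k\ge0$,
\begin{equation}\label{capacity}
 \text{a $U_{k+1}$-window of height $H$ has at least $e^{\gamma_kH}$ fillings.}
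\end{equation}

\subsection{The inductive construction}\label{construction}

We now choose the sets~$U_k$, together with clopen partitions~$\cP_k$, a
sequence $\kappa=\kappa_1\kappa_2\dots$, and a locally constant \emph{coloring}
$\chi\colon X\setminus\{z\}\to\{0,1\}$. At the start of step~$k\ge0$ we have:
\begin{itemize}
\item the sets $U_0,\dots,U_{k+1}$, and the restriction of $\chi$ to
$X\setminus U_k$;
\item a partition $\cP_{k-1}$ with $h(S\mid\cP_{k-1})<\gamma_k$;
\item the word $\kappa_1\dots\kappa_{m_{k+1}-1}$, which is equal to
$\chi(Sx)\dots\chi(S^{m_{k+1}-1}x)$ for every $x\in U_{k+1}$.
\end{itemize}
To begin, use Lemma~\ref{krieger} to choose $N_1\ge N_*$ and~$U_1$. Let
$\cP_{-1}=\{X\}$, so that $h(S\mid\cP_{-1})=h<\gamma_0$, and let
$\kappa_1\dots\kappa_{m_1-1}=A$. In the case $k=0$ the last condition refers to
colors which are about to be assigned, and will hold because every frame has $A$
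in these positions. Step~$k$ defines $\chi$ on $U_k\setminus U_{k+1}$, and has
three parts.

\medskip\noindent\emph{The next set.}
Let $m=m_{k+2}$ be the first return time of~$z$ to~$U_{k+1}$. Choose a clopen
neighborhood $V\subseteq U_{k+1}$ of~$z$, of diameter less than $2^{-k-2}$, so
small that the following hold for $0\le i\le m$: the set $S^iV$ is either
contained in or disjoint from each of $U_1,\dots,U_{k+1}$; and $\chi$ is
constant on $S^iV$ if this set is disjoint from~$U_k$.

By asymptotic $h$-expansiveness there is a clopen partition~$\cP_k$, into sets
of diameter less than~$2^{-k}$, with $h(S\mid\cP_k)<\gamma_{k+1}$. Since
$h(S\mid\cP_{k-1})<\gamma_k$, every sufficiently large~$N$ satisfies
\begin{equation}\label{present}
 \#(\cP_k^H\mid\cP_{k-1}^H)\le e^{\gamma_k(H-m)}\qquad\text{for all }H\ge N.
\end{equation}
If $h=0$, then every sufficiently large~$N$ also satisfies
\begin{equation}\label{past}
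 \#\cP_k^{3N}\le e^{\gamma_k(N-m)}.
\end{equation}
Take such an $N=N_{k+2}\ge12N_{k+1}$ to which Lemma~\ref{krieger} applies, and
let $U_{k+2}\subseteq V$ be the set which it provides. Then (U1) and~(U2) hold,
and $m\le3N_{k+1}<N_{k+2}$.

\medskip\noindent\emph{The tests.}
Choose $\kappa_{m_{k+1}}$ so that $\kappa_1\dots\kappa_{m_{k+1}}$ is odd. For
$x\in U_{k+1}$, give the test point $S^{m_{k+1}}x$ the color $\kappa_{m_{k+1}}$
if $x\in U_{k+2}$, and the other color if $x\notin U_{k+2}$.

\medskip\noindent\emph{The fillings.}
Consider the $U_{k+2}$-window starting at a point~$x$, and let $H$ be its
height. Its \emph{shape} is the record of $H$ and of the times at which it
visits each of $U_1,\dots,U_{k+1}$. The first of the $U_{k+1}$-windows which it
contains has height~$m$, and receives the default filling.
By~\eqref{capacity}, the others can together be filled in at least
$e^{\gamma_k(H-m)}$ ways, and the set of these ways depends only on the shape.
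We choose among them as follows.
\begin{itemize}
\item Suppose that $h>0$. For each shape and each $\cP_{k-1}$-name of the
corresponding length, use~\eqref{present} to fix an injection from the set of
compatible $\cP_k$-names to the set of these fillings. Use the filling assigned
to the $\cP_k$-name of the window.

\item Suppose that $h=0$. For each shape, use~\eqref{past} to fix an injection
from $\cP_k^{3N}$ to the set of these fillings. Use the filling assigned to the
$\cP_k$-name of the preceding segment $S^{-3N}x,\dots,S^{-1}x$.
\end{itemize}
Shapes and names are locally constant functions of~$x$, so this defines $\chi$
as a locally constant function on $U_k\setminus U_{k+1}$.

\medskip

To complete the step, let $x\in U_{k+2}$ and $0<i<m$. Then $S^ix\notin U_{k+1}$.
If $S^ix\notin U_k$, its color is independent of~$x$ by the choice of~$V$.
Otherwise it is either the test point, of color $\kappa_{m_{k+1}}$, or is
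colored by the default filling; and these alternatives occur at the same
times~$i$ for all $x\in U_{k+2}$. The word $\chi(Sx)\dots\chi(S^{m-1}x)$ is
therefore independent of~$x$. It extends $\kappa_1\dots\kappa_{m_{k+1}}$, and we
define $\kappa_1\dots\kappa_{m-1}$ to be this word.

\medskip

Since $z$ belongs to every~$U_k$, the construction gives $\kappa_i=\chi(S^iz)$
for all $i\ge1$.

\subsection{Decoding}

\begin{definition}[Itinerary]
An \emph{itinerary} of $x\in X$ is a sequence~$a$ such that
$a_i=\chi(S^{i-1}x)$ whenever $S^{i-1}x\ne z$. Thus $x$ has two itineraries if
its forward orbit contains~$z$, and one otherwise. The unique itinerary of~$Sz$
is~$\kappa$.
\end{definition}

\begin{lemma}\label{markers}
Let $x\in X$, and let $a$ be an itinerary of~$Sx$.
\begin{enumerate}[(a)]
\item If $x\ne z$ then $a<\kappa$.
\item For each $k\ge1$, we have $x\in U_k$ if and only if $a$ begins with
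$\kappa_1\dots\kappa_{m_k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whichever symbol is given to~$z$, the colors along any full orbit form a
concatenation of frames, one for each $U_1$-window. If $x\notin U_1$, then
Lemma~\ref{frames} shows that $a<\kappa$, with the first disagreement at an
index less than~$m_1$. If $x\in U_j\setminus U_{j+1}$ with $j\ge1$, then by
construction the first disagreement is at index~$m_j$, and $a<\kappa$ because
$\kappa_1\dots\kappa_{m_j}$ is odd. Both statements follow, since the~$m_j$ are
increasing and $\bigcap U_j=\{z\}$.
\end{proof}

\begin{lemma}\label{decode}
Let $x,x'\in X$.
\begin{enumerate}[(a)]
\item If the full orbits of $x$ and~$x'$ avoid~$z$, and
$\chi(S^ix)=\chi(S^ix')$ for all $i\in\Z$, then $x=x'$.
\item If $h=0$, the forward orbits of $x$ and~$x'$ avoid~$z$, and
$\chi(S^ix)=\chi(S^ix')$ for all $i\ge0$, then $x=x'$.
\end{enumerate}
\end{lemma}

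\begin{proof}
For~(b), Lemma~\ref{markers}~(b) shows that the two forward orbits visit
each~$U_j$ at the same times. Fix $k\ge0$, and let $i\in[1,3N_{k+2}]$ be the
first positive time at which they visit~$U_{k+2}$. The $U_{k+2}$-windows starting
at $S^ix$ and~$S^ix'$ have the same shape and the same colors. Hence the
preceding segments of length $3N_{k+2}$ have the same $\cP_k$-name, and in
particular $x$ and~$x'$ lie in the same element of~$\cP_k$. Since $k$ is
arbitrary, $x=x'$.

For~(a) we may now assume that $h>0$. The two full orbits visit each~$U_j$ at the
same times, so corresponding $U_{k+2}$-windows have the same shape and the same
colors. If they have the same $\cP_{k-1}$-name, then they have the same
$\cP_k$-name by the choice of fillings. By induction, starting from the trivial
partition~$\cP_{-1}$, the two orbits have the same $\cP_k$-names for every~$k$,
and again $x=x'$.
\end{proof}

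\section{Realization}

\subsection{The slope}

\begin{lemma}\label{slope}
There is some $s\in J$ with $\kappa=\kappa(s)$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{markers}~(a) to $x=S^iz$ gives $\sigma^i\kappa<\kappa$ for
all $i\ge1$. Suppose for a contradiction that $\kappa=We_1We_2\dots$, where $W$
has length $q-1\ge1$.

If $q\ge m_1$, choose $k$ with $m_k\le q<m_{k+1}$. Both $\kappa$ and
$\sigma^q\kappa$ begin with~$W$, so $S^qz\in U_k$ by Lemma~\ref{markers}~(b).
This is impossible, since $m_{k+1}$ is the first return time of~$z$ to~$U_k$.

If $q<m_1$, then the word $1^{2m_1}$ at the end of the first frame contains a
whole copy of~$W$, so that $W=1^{q-1}$. Since $\kappa$ begins with $101^{2j}0$,
the equality $\kappa_2=0$ forces $q=2$, and this contradicts $\kappa_{2j+3}=0$.

Theorem~\ref{kneading}~(b) now gives $\kappa=\kappa(s)$ for some~$s$. Since
$\kappa$ begins with~$P$, we have $\kappa(t_0)<\kappa<\kappa(t_2)$, and so
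$t_0<s<t_2$ by Theorem~\ref{kneading}~(a).
\end{proof}

\subsection{The factor map}

Let $f=T_s$, with $s$ given by Lemma~\ref{slope}.

\begin{lemma}\label{factor}
There is a continuous surjection $\pi\colon X\to\omega$ with
$\pi\circ S=f\circ\pi$, such that $\pi^{-1}(c)=\{z\}$, and
$\pi(x)\in I_{\chi(x)}$ for all $x\ne z$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq X\times\{0,1\}^\N$ be the closure of
$\{(S^{i+1}z,\sigma^i\kappa):i\ge0\}$. It is forward invariant under
$S\times\sigma$, and projects onto~$X$ by minimality. If $(x,a)\in\Gamma$, then
$a$ is an itinerary of~$x$, because $\chi$ is locally constant away from~$z$.
Moreover $a$ is a code of some point $y\in I$, because the set of codes is
closed.

The point~$y$ depends only on~$x$. This is clear if $x$ has only one itinerary.
If instead $S^{i-1}x=z$, then $\sigma^ia=\kappa$, so that $f^i(y)=c_1$ and
$f^{i-1}(y)=c$. Changing~$a_i$ then gives another code of the same point~$y$.

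Set $\pi(x)=y$. Since $y$ depends continuously on $(x,a)$ and $\Gamma$ is compact,
$\pi$ is continuous. It satisfies $\pi\circ S=f\circ\pi$, $\pi(z)=c$, and
$\pi(x)\in I_{\chi(x)}$ for $x\ne z$. Its image is a minimal set containing~$c$,
and so is equal to~$\omega$. Finally, if $\pi(x)=c$, then $Sx$ has an itinerary
which is a code of~$c_1$, and hence is equal to~$\kappa$. By
Lemma~\ref{markers}~(a), $x=z$.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{main}~(a) and~(b)}

For~(a), suppose that $S$ is a minimal homeomorphism of a Cantor set with $h=0$.
Then $S$ is asymptotically $h$-expansive, so the construction above applies. If
$\pi(x)=\pi(x')$, then $\pi(S^ix)=\pi(S^ix')$ for all $i\ge0$. If one of these
points is~$c$, then $S^ix=z=S^ix'$ by Lemma~\ref{factor}, and so $x=x'$.
Otherwise both forward orbits avoid~$z$ and have the same colors, so $x=x'$ by
Lemma~\ref{decode}~(b). Therefore $\pi$ is a conjugacy from~$S$
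to~$f|_\omega$.

For~(b), define $\hat\pi\colon X\to\homega$ by
$\hat\pi(x)=(\pi(S^ix))_{i\in\Z}$. This map is continuous and satisfies
$\hat\pi\circ S=\hf\circ\hat\pi$. It is surjective, since its image is compact
and projects onto~$\omega$ in each coordinate. It is injective by the argument
just given, using Lemma~\ref{decode}~(a) in place of Lemma~\ref{decode}~(b).
Therefore $\hat\pi$ is a conjugacy from~$S$ to the natural extension.

In both cases the slope of~$f$ lies in the prescribed interval~$J$.
\qed

\begin{remark}
The point $z$ was arbitrary, so in Theorem~\ref{main}~(a) any given point of~$X$
can be made to correspond to the turning point. Moreover, the tent maps which we
have constructed are conjugate on their cores to the non-renormalizable quadratic
maps with the same kneading sequences. Parts (a) and~(b) therefore also hold
within the family of non-renormalizable real quadratic maps.
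\end{remark}

\end{document}
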